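# Regularity and strict separation for three-dimensional Navier–Stokes–Cahn–Hilliard flows with chemotaxis and variable mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wu studied a three-dimensional Navier–Stokes–Cahn–Hilliard system with chemotaxis, constant mobility and matched densities. They proved that the phase field of a weak solution regularizes instantly, and that strict separation and regularity of the velocity hold eventually. We prove the eventual statements for every positive $C^2$ mobility $m$ and unmatched densities; for separation, continuity of $m$ suffices. We prove the instantaneous statement whenever $\max m/\min m<31+8\sqrt{15}\approx 61.98$, with no smallness of the data. In this range we obtain global strong solutions, unique among weak solutions, for the three-dimensional Cahn–Hilliard equation with variable mobility and singular potential. For the logarithmic potential we also show that separation can fail only on a compact set of times of dimension at most $1/4$. This is new even for constant mobility.

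## 1. Setting and results

### 1.1 The system

Let $\Omega\subset\mathbb R^3$ be a bounded $C^3$ domain. Put $V=H^1(\Omega)$ and $H^2_N=\{u\in H^2:\partial_nu=0\}$. The norms of $L^2$, $L^p$ and $V'$ are $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_*$. A bar denotes the spatial mean, $\operatorname{avg}$ a time average, and $\mathcal N$ the inverse of the Neumann operator $-\Delta$ on mean-zero functions. The subscript "uloc" means a uniform bound on subintervals of length at most one.

We consider

$$
\begin{aligned}
&\varphi_t+v\cdot\nabla\varphi=\operatorname{div}(m(\varphi)\nabla\mu)+q, && q=-\alpha(\bar\varphi-c_0),\\
&\mu=-\Delta\varphi+F'(\varphi)+\ell, && \ell=-\theta_0\varphi-\chi\sigma+\beta\mathcal N(\varphi-\bar\varphi),\\
&\sigma_t+v\cdot\nabla\sigma=\Delta(\sigma-\chi\varphi),
\end{aligned}\tag{1}
$$

with homogeneous Neumann conditions. The velocity satisfies $\operatorname{div}v=0$, $v|_{\partial\Omega}=0$ and

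$$
(\rho v)_t+\operatorname{div}\big(v\otimes(\rho v+J)\big)-\operatorname{div}(2\nu Dv)+\nabla p=(\mu+\chi\sigma)\nabla\varphi+\tfrac12Rv. \tag{2}
$$

Here $\rho=\rho(\varphi)$, $\nu=\nu(\varphi)$, $J=-\rho' m\nabla\mu$ and $R=\rho' q$, so that $\rho_t+\operatorname{div}(\rho v+J)=R$. For $m=\rho=1$ this is the system of He and Wu [HW]. For $\chi=\alpha=\beta=0$ and $\sigma=0$ it is the Abels–Garcke–Grün (AGG) model.

We assume throughout:

- $F\in C([-1,1])\cap C^2(-1,1)$, $F''\ge\theta$ for some $\theta\in(0,\theta_0)$, and $F'(r)\to\pm\infty$ as $r\to\pm1$.
- $\chi,\beta\in\mathbb R$, $\alpha\ge0$ and $|c_0|<1$.
- $m,\nu,\rho$ are positive on $[-1,1]$, with $m$ continuous, $\nu$ Lipschitz and $\rho$ affine.

Set $m_*=\min m$, $m^*=\max m$ and $K=m^*/m_*$.

Let $v\in L^\infty(0,\infty;L^2_{\rm div})\cap L^2(0,\infty;H^1_{0,\rm div})$. A **weak solution of (1)** is a triple with $|\varphi|<1$ a.e., $|\bar\varphi(0)|<1$, and, on $[0,\infty)$,

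$$
\begin{gathered}
\varphi\in L^\infty(V)\cap L^2_{\rm loc}(H^2_N)\cap H^1_{\rm loc}(V'),\qquad \mu\in L^2_{\rm loc}(V),\\
\sigma\in L^\infty(L^2)\cap W^{1,4/3}_{\rm loc}(V'),\qquad \nabla\mu,\ \nabla(\sigma-\chi\varphi)\in L^2(L^2),
\end{gathered}
$$

which satisfies (1) in $V'$ for a.e. $t$.

A **weak solution of (1)–(2)** also satisfies (2) against solenoidal fields in $C_c^\infty(\Omega\times(0,\infty))$. In addition, for a.e. $s$ and a.e. $t>s$,

$$
\mathcal E(t)+\int_s^t\!\!\int_\Omega\big(2\nu|Dv|^2+m|\nabla\mu|^2+|\nabla(\sigma-\chi\varphi)|^2\big)\le\mathcal E(s)+\int_s^t\!\!\int_\Omega q\mu . \tag{3}
$$

Here $\mathcal E=\frac12\int\rho|v|^2+\mathcal F$, where

$$
\mathcal F=E(\varphi)+\int_\Omega\Big(\frac{\sigma^2-\theta_0\varphi^2}2-\chi\sigma\varphi+\frac\beta2|\nabla\mathcal N(\varphi-\bar\varphi)|^2\Big),\qquad E(u)=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big).
$$

Such solutions are constructed in [HW] for $m=\rho=1$, and in [ADG] for the AGG model with variable mobility. We do not address existence for other combinations of parameters. Our theorems apply to every weak solution, however it is constructed.

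### 1.2 Previous results in three dimensions

**Constant mobility.** He and Wu [HW, Theorem 2.1] proved the following for $m=\rho=1$:

- the regularity (4) below, and $\sigma\in L^\infty(L^6)$, after any positive time;
- strict separation and the regularity (6) after a large time.

Their work builds on Abels–Wilke [AW], Abels [A] and Abels–Garcke–Giorgini [AGG]. The last paper treats unmatched densities.

**Variable mobility.** For the Cahn–Hilliard equation, Barrett and Blowey [BB] obtained global weak solutions and local strong solutions. Conti, Gatti, Giorgini and Schimperna [CGGS] obtained global strong solutions near energy minimizers. Grasselli, Ouyang and Wu [GOW] obtained local strong solutions of an AGG-type system.

Grasselli and Poiatti [GP] proved that weak solutions of the Cahn–Hilliard and AGG systems converge to equilibrium for analytic potentials. They obtain separation only at those large times when $\|\nabla\mu(t)\|$ lies below a prescribed bound.

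Uniqueness and regularization of weak solutions are known in two dimensions [CGGG]. To my knowledge, neither regularization nor eventual separation of general weak solutions was known in three dimensions; see also the review in [CGR, §1.1].

### 1.3 New results

Closed intervals below may be unbounded, and $\mathcal H^a$ denotes Hausdorff measure.

**Theorem 1.** *Every weak solution of (1) has the following properties.*

**(a)** *For all $t_*>0$ and $p<\infty$, on $[t_*,\infty)$,*
$$\sigma\in L^\infty(L^\infty)\cap L^p_{\rm uloc}(V),\qquad \sigma_t\in L^2(V')\cap L^p_{\rm uloc}(V').$$

**(b)** *There is a compact set $S\subset[0,\infty)$, with $0\in S$ and $\mathcal H^{1/4}(S)=0$, such that the following holds on every closed interval $I\subset[0,\infty)\setminus S$. The map $\varphi:I\to C^1(\overline\Omega)$ is bounded and Hölder continuous, and $\mu\in L^p_{\rm uloc}(I;V)$ for all $p<\infty$.*

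**(c)** *If $K<31+8\sqrt{15}$, then $S=\{0\}$.*

**(d)** *For every $K$, there are $T,\delta>0$ such that $|\varphi|\le1-\delta$ on $\overline\Omega\times[T,\infty)$.*

*If moreover $m\in C^2([-1,1])$, then:*

**(e)** *On every interval $I$ as in (b),*
$$
\varphi\in L^\infty(W^{2,6}),\quad F'(\varphi)\in L^\infty(L^6),\quad \varphi_t\in L^2_{\rm uloc}(V),\quad \mu\in L^\infty(V)\cap L^2_{\rm uloc}(H^3\cap H^2_N). \tag{4}
$$

**(f)** *Suppose that, for some $c,C>0$,*
$$|F'(r)|\ge c\,|\log(1-|r|)|-C, \tag{5}$$
*as holds for the Flory–Huggins potential. Let $Z=\{t\notin S:\|\varphi(t)\|_\infty=1\}$. Then $S\cup Z$ is compact and has Hausdorff dimension at most $1/4$.*

**Theorem 2.** *Let $m\in C^2([-1,1])$, with arbitrary $K$. For every weak solution of (1)–(2) there is a compact set $\Sigma\supset S$ with $\mathcal H^{1/2}(\Sigma)=0$ such that, on every closed interval $I\subset[0,\infty)\setminus\Sigma$,*
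$$
v\in L^\infty(H^1)\cap L^2(H^2),\quad v_t\in L^2(L^2),\quad \sigma\in L^\infty(V)\cap L^2_{\rm uloc}(H^2_N),\quad\sigma_t\in L^2_{\rm uloc}(L^2). \tag{6}
$$
*In particular, (4) and (6) hold on $[T,\infty)$ for large $T$. Also $\varphi\in L^\infty(T,\infty;H^3)$.*

**Corollary 3.** *Consider the Cahn–Hilliard equation, that is, (1) with $v=0$, $\sigma=0$ and $\chi=\alpha=\beta=0$. Let $m\in C^2([-1,1])$ and $K<31+8\sqrt{15}$. Let $\varphi_0\in H^2_N$ satisfy $|\varphi_0|<1$ a.e. and $-\Delta\varphi_0+F'(\varphi_0)\in V$. Then there is exactly one weak solution with $\varphi(0)=\varphi_0$, and it satisfies (4) on $[0,\infty)$.*

Taking $m=\rho=1$ recovers all of [HW, Theorem 2.1]. Parts (a) and (f), and the bound on $\Sigma$, strengthen that theorem under its own hypotheses, with (5) added for (f). I do not claim that the threshold in (c) is sharp or that $Z$ is empty.

The main new tools are a monotonicity formula (Proposition 6) and an $\varepsilon$-regularity criterion in time (Proposition 7). Both follow from convexity and apply directly to weak solutions.

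## 2. Preliminaries

We use four standard facts.

**(F1)** Let $u\in H^2_N$, $|u|<1$ a.e., $|\bar u|\le a<1$, and $w=-\Delta u+F'(u)\in V$. Then
$$\|F'(u)\|_p\le\|w\|_p\quad(2\le p\le\infty),\qquad\|u\|_{W^{2,6}}\le C(1+\|w\|_6),\qquad|\bar w|\le C_a(1+\|w-\bar w\|).$$
These follow by testing with truncated powers of $F'(u)$ and with $u-\bar u$; see [A, AW].

**(F2)** If $\varphi\in L^2(H^2_N)\cap H^1(V')$ and $w=-\Delta\varphi+F'(\varphi)\in L^2(V)$, then $E(\varphi(t))$ is absolutely continuous with derivative $\langle\varphi_t,w\rangle$. This is [B, Lemme 3.3] in the Hilbert space $V'$.

**(F3)** Let $0<a<1$. If $u\in L^1_{\rm loc}(\mathbb R)$, the set where $\limsup_{h\to0}h^{-a}\int_{t-h}^{t+h}|u|>0$ is $\mathcal H^a$-null [EG, §2.4]. If $\lambda$ is a finite measure and $\varepsilon>0$, the set where $\limsup_{h\to0}h^{-a}\lambda([t-h,t+h])\ge\varepsilon$ has finite $\mathcal H^a$ measure, by Vitali's covering lemma.

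**(F4)** (Campanato.) Let $u$ take values in a Banach space, and let $0<a<1$. If $\operatorname{avg}_{t,\tau\in I}\|u(t)-u(\tau)\|\le C|I|^a$ for all short subintervals $I$, then $u$ is $a$-Hölder continuous.

Fix a weak solution of (1). Its mean is $\bar\varphi(t)=c_0+(\bar\varphi(0)-c_0)e^{-\alpha t}$, which stays in a compact subset of $(-1,1)$. The function $q$ is bounded, Lipschitz and square integrable. Hence $\varphi_t\in L^2(0,\infty;V')$.

Put $w=\mu-\ell=-\Delta\varphi+F'(\varphi)$. By (F1), $w\in L^2_{\rm uloc}(V)$ and $\varphi\in L^2_{\rm uloc}(W^{2,6})$. By convexity of $F$ and (F2), for a.e. $t$ and every $t'>t$,

$$
\begin{aligned}
\tfrac12\|\nabla(\varphi(t')-\varphi(t))\|^2&\le E(\varphi(t'))-E(\varphi(t))-(w(t),\varphi(t')-\varphi(t))\\
&=\int_t^{t'}\langle\varphi_t(\tau),w(\tau)-w(t)\rangle\,d\tau .
\end{aligned}\tag{7}
$$

**Lemma 4.** *For $z\in W^{2,6}$,*
$$\|z\|_\infty\le C\|z\|_*^{3/8}\|z\|_{W^{2,6}}^{5/8},\qquad\|z\|_{C^1}\le C\|z\|_*^{1/8}\|z\|_{W^{2,6}}^{7/8}.$$

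*Proof.* Take $x\in\overline\Omega$ and an interior cone with vertex $x$ and unit axis $\xi$. For small $r$ and $i=1,2$, let $\psi_i$ be a radial mollifier of radius $cr$, centred at $x+ir\xi$ and supported in the cone.

Then $\psi=2\psi_1-\psi_2$ reproduces the value at $x$ of affine functions, and $\|\psi\|_V\le Cr^{-5/2}$. Since $W^{2,6}\subset C^{1,1/2}$,
$$|z(x)|\le Cr^{-5/2}\|z\|_*+Cr^{3/2}\|z\|_{W^{2,6}}.$$
Choosing $r^4=c\|z\|_*/\|z\|_{W^{2,6}}$ gives the first bound. The second follows from $\|z\|_{C^1}\le C\|z\|_\infty^{1/3}\|z\|_{C^{1,1/2}}^{2/3}$. ∎

### Proof of Theorem 1(a)

Put $f_0=-\chi\Delta\varphi\in L^2_{\rm uloc}(L^6)$, and note that $v\cdot\nabla\sigma\in L^1_{\rm loc}(L^1)$. Let $\Phi\in C^2(\mathbb R)$ have bounded first and second derivatives. Mollify the equation for $\sigma$ in time, test with $\Phi'$ of the mollified solution, and pass to the limit. The drift contributes $\int v\cdot\nabla\Phi(\sigma)=0$. Approximating $\frac12(r-k)_+^2$ by such $\Phi$ gives, in distributions,
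$$\tfrac12\tfrac d{dt}\|(\sigma-k)_+\|^2+\|\nabla(\sigma-k)_+\|^2=\int f_0(\sigma-k)_+ .$$

We apply De Giorgi's iteration. Let $a\ge0$, $t_*\le1$, $t_n=a+t_*(1-2^{-n})$ and $u_n=(\sigma-M(1-2^{-n}))_+$. Let $U_n$ be the squared norm of $u_n$ in $L^\infty(L^2)\cap L^2(V)$ over $(t_n,a+2)$. This space embeds in $L^{10/3}(L^{10/3})$ and in $L^{14/3}(L^{14/5})$. Where $u_{n+1}>0$ we have $u_n\ge2^{-n-1}M$. A time cutoff therefore gives

$$
\begin{aligned}
U_{n+1}&\le C2^n\iint u_{n+1}^2+C\iint|f_0|u_{n+1}\\
&\le C8^nM^{-4/3}\iint\big(u_n^{10/3}+|f_0|u_n^{7/3}\big)\le C8^nM^{-4/3}\big(U_n^{5/3}+U_n^{7/6}\big).
\end{aligned}
$$

Since $U_n\le U_0\le C$, we get $U_n\to0$ for a large $M$ independent of $a$. The same argument applies to $-\sigma$. So $\sigma$ is bounded for $t\ge t_*$.

Now $\langle\sigma_t,\xi\rangle+(\nabla\sigma,\nabla\xi)=(\sigma v+\chi\nabla\varphi,\nabla\xi)$, and the right side is bounded in $V'$ for $t\ge t_*/2$. The operator $1-\Delta$ is positive and self-adjoint in $V'$ with domain $V$. It therefore has maximal $L^p$ regularity for $1<p<\infty$ [dS]. Applying this to $\sigma$ times a time cutoff gives the $L^p_{\rm uloc}$ bounds.

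Finally, $\|\sigma_t\|_*\le\|\nabla(\sigma-\chi\varphi)\|+C\|v\|$, which lies in $L^2(t_*,\infty)$. ∎

## 3. Decay of the dissipation on short time intervals

Fix $t_*\in(0,1]$ and work on $[t_*,\infty)$. Constants may depend on $t_*$ and the solution, but not on the position of a time interval. Write the first equation of (1) as

$$\varphi_t=\operatorname{div}(m\nabla w)+f,\qquad\langle f,\xi\rangle=(\varphi v-m\nabla\ell,\nabla\xi)+q\int\xi. \tag{8}$$

Then $\|f\|_*\le Cb$, where $b=1+\|\sigma\|_V\in L^p_{\rm uloc}$ for all $p<\infty$. Define
$$g=\nabla w,\qquad d(t)=\int_\Omega m(\varphi)|g|^2 .$$
By (F1), $\|w\|_V+\|\varphi\|_{W^{2,6}}\le C(1+\sqrt d)$. Inserting (8) in (7) gives

$$
\int_t^{t'}d\le\Big(g(t),\int_t^{t'}mg\,d\tau\Big)+C\int_t^{t'}b(\tau)\big(1+\sqrt{d(\tau)}+\sqrt{d(t)}\big)\,d\tau. \tag{9}
$$

Fix $t'=t_0$ and use the backward time $s=t_0-t\le1$. Set
$$e(s)=\int_{t_0-s}^{t_0}d,\qquad j(s)=\int_{t_0-s}^{t_0}mg\,d\tau .$$
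For $0<\eta\le\frac14$, Hölder's inequality gives $\int_{t_0-s}^{t_0}b^2\le C_\eta s^{1-2\eta}$. Thus, for a.e. $s$, with $g$ evaluated at $t_0-s$,

$$e\le(g,j)+C_\eta\big(s^{1-\eta}+s^{1/2-\eta}\sqrt e+s^{1-\eta}\sqrt{e'}\big). \tag{10}$$

The next lemma shows that $1/4$ is the decay exponent to beat.

**Lemma 5.** *For an interval $I\subset[t_*,\infty)$ of length $h\le1$,*
$$\operatorname{avg}_{t,\tau\in I}\|\varphi(t)-\varphi(\tau)\|_\infty\le C\Big(h^{-1/4}\int_Id+h^{1/4}\Big)^{1/2}.$$

*Proof.* Let $N^2=h^{-1}\int_Id+h^{-1/2}$. Then $\|\varphi(t)-\varphi(\tau)\|_*\le C\int_I(\sqrt d+b)\le ChN$ and $\operatorname{avg}_I\|\varphi\|_{W^{2,6}}\le CN$. Lemma 4 and Jensen's inequality bound the left side by $Ch^{3/8}N$. ∎

**Proposition 6 (monotonicity).** *Let $\kappa=\frac{K+1}{2\sqrt K}$. For every $\gamma<1/\kappa$ there is $C$ such that $e(s)\le Cs^\gamma$ for all $t_0\ge2t_*$ and $0<s\le t_*$.*

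*Proof.* We absorb the errors in (10) into one extra coordinate. In the Hilbert space $L^2(\Omega;\mathbb R^3)\times\mathbb R$, with norm $|\cdot|$, define for $\Lambda\ge1$
$$G=(g,\Lambda s^{-\eta}),\qquad W=(mg,m_*\Lambda s^{-\eta}),$$
$$X=\int_0^sW=\Big(j,\frac{m_*\Lambda s^{1-\eta}}{1-\eta}\Big),\qquad\tilde e=\int_0^sG\cdot W=e+\frac{m_*\Lambda^2s^{1-2\eta}}{1-2\eta}.$$

From these formulas,
$$\tilde e-G\cdot X\le e-(g,j)+\frac\eta{1-\eta}\tilde e,$$
and
$$s^{1-\eta}+s^{1/2-\eta}\sqrt e\le\frac C\Lambda\tilde e,\qquad s^{1-\eta}\sqrt{e'}\le\frac C\Lambda|X||G|.$$
Given $\varepsilon\in(0,1)$, choose first $\eta$ small and then $\Lambda$ large. Then (10) yields

$$(1-\varepsilon)\tilde e\le G\cdot X+\varepsilon|G||X|. \tag{11}$$

We use two elementary inequalities. First, $(W-m_*G)\cdot(m^*G-W)\ge0$, so
$$(m_*+m^*)\,G\cdot W\ge|W|^2+m_*m^*|G|^2\ge2\sqrt{m_*m^*}\,|G||W|.$$
This is Kantorovich's inequality $|G||W|\le\kappa\,G\cdot W$. Second, the map $G\mapsto2(G\cdot X)X/|X|^2-G$ is an isometry. Pairing with $W$ gives Buzano's inequality
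$$2(G\cdot X)(X\cdot W)\le|X|^2\big(|G||W|+G\cdot W\big).$$

Where $(|X|^2)'=2X\cdot W$ is nonnegative, multiply (11) by it. Since $\tilde e'=G\cdot W$, we obtain
$$\tilde e\,(|X|^2)'\le r\,|X|^2\,\tilde e',\qquad r=\frac{1+\kappa+2\varepsilon\kappa}{1-\varepsilon}.$$
This inequality is trivial where $X\cdot W<0$. Hence
$$s\longmapsto\tilde e(s)^r/|X(s)|^2\quad\text{is nondecreasing on }(0,t_*].$$

Its value at $t_*$ is bounded uniformly in $t_0$, because $d\in L^1_{\rm uloc}$ and the last coordinate of $X(t_*)$ is a positive constant. By Cauchy–Schwarz, $|X|^2\le m^*s\,\tilde e$. So $\tilde e^{\,r-1}\le Cs$. Finally, $r-1\to\kappa$ as $\varepsilon\to0$. ∎

**Proposition 7 ($\varepsilon$-regularity).** *For arbitrary $K$ there are $\Lambda\ge1$ and $\varepsilon_0>0$ with the following property. Put $M(h)=\max\{e(h),\Lambda h^{1/2}\}$. If $h\le1$, $t_0-h\ge t_*$ and $M(h)\le\varepsilon_0h^{1/4}$, then*
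$$e(s)\le(2s/h)^{1/2}M(h)\qquad(0<s\le h).$$

*Proof.* It suffices to show $M(h/2)\le2^{-1/2}M(h)$, since the hypothesis then holds at $h/2$ and we can iterate. We may assume $e(h/2)>\Lambda(h/2)^{1/2}$. Then $s^{1/2}\le\sqrt2\,e(s)/\Lambda$ on $(h/2,h)$.

Define
$$k(s)=\frac1s\int_{t_0-s}^{t_0}\Big\|\frac{m(\varphi(\tau))}{m(\varphi(t_0-s))}\Big\|_\infty d\tau\le K .$$
Cauchy–Schwarz in space and in time gives $(g,j)\le\sqrt{k\,s\,e\,e'}$. So (10) with $\eta=\frac14$ gives, a.e. on $(h/2,h)$,
$$(1-C\Lambda^{-1/2})\,e\le(\sqrt k+C\Lambda^{-1/2})\sqrt{s\,e\,e'} .$$
Fix $\Lambda$ so large that this implies $e\le(k+\frac14)se'$. Using $1/x\ge2-x$ for $x>0$, we get
$$\log\frac{e(h)}{e(h/2)}\ge\frac34\log2-\int_{h/2}^h(k-1)_+\frac{ds}s .$$

Let $\omega$ be a concave modulus of continuity of $m$. By Jensen's inequality and Lemma 5, the last integral is at most
$$\frac4{m_*}\operatorname{avg}_{t,\tau\in(t_0-h,t_0)}\omega\big(\|\varphi(t)-\varphi(\tau)\|_\infty\big)\le\frac4{m_*}\,\omega(C\sqrt{\varepsilon_0}).$$
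For small $\varepsilon_0$ this is at most $\frac14\log2$. Then $e(h/2)\le2^{-1/2}e(h)$. ∎

### The set $S$, and proof of Theorem 1(c)

Let $S$ consist of $0$ and all times having no neighbourhood on which $\varphi$ is continuous with values in $C(\overline\Omega)$. This set is closed. By Lemma 5 and (F4), a bound $\int_Id\le C|I|^\gamma$ on short subintervals, with $\gamma>\frac14$, makes $\varphi$ Hölder continuous into $C(\overline\Omega)$. We use this three times.

*Bounded mobility ratio.* The inequality $\kappa<4$ is equivalent to $K<31+8\sqrt{15}$. In that case Proposition 6 applies with some $\gamma>\frac14$. Since $t_*$ is arbitrary, $S=\{0\}$.

*Size of $S$.* Suppose $t_1>0$ and $h^{-1/4}\int_{t_1-2h}^{t_1+2h}d\to0$ as $h\to0$. For small $h$, Proposition 7 applies to every $t_0$ with $|t_0-t_1|\le h$. So $t_1\notin S$. By (F3), $\mathcal H^{1/4}(S)=0$.

*Large times.* Since $\|\nabla\ell\|\le Cb$,
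$$\int_{t_0-h}^{t_0}d\le C\int_{t_0-h}^\infty\|\nabla\mu\|^2+Ch^{1/2}.$$
For a fixed small $h$, Proposition 7 thus applies to all large $t_0$. So $S$ is compact, and $\varphi$ is uniformly Hölder continuous into $C(\overline\Omega)$ on a half-line. ∎

## 4. Higher integrability and eventual separation

From now on $I$ is a closed interval disjoint from $S$. A slightly larger interval is also disjoint from $S$, so each result proved on such intervals may be used on a neighbourhood of $I$. In particular, $\varphi$ is uniformly continuous into $C(\overline\Omega)$ there. Constants may depend on $I$, but not on the position within $I$.

### Proof of Theorem 1(b)

Let $M^+u(t)=\sup_{s>0}s^{-1}\int_t^{t+s}u$. We show that $d$ satisfies a one-sided $A_1$ condition with constant close to one. We then use the classical reverse Hölder argument (cf. [BSW]).

Fix $p>1$ and $\lambda>1$ with $\lambda^p<p/(p-1)$. Given $\varepsilon>0$, choose $h>0$ so that $\|m(\varphi(\tau))/m(\varphi(t))\|_\infty\le1+\varepsilon$ for $t,\tau$ near $I$ with $|t-\tau|\le h$. For $s\le h$, let $A$ and $B^2$ be the averages of $d$ and $b^2$ over $(t,t+s)$. By (9),
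$$A\le\sqrt{(1+\varepsilon)A\,d(t)}+CB\big(1+\sqrt A+\sqrt{d(t)}\big).$$
For $\varepsilon$ small, Young's inequality gives
$$A\le\lambda d(t)+CB^2. \tag{12}$$

Let $a\in I$ and $t_2=a+h/2$. By the weak $(1,1)$ inequality, we can choose $t_1\in(a-h/2,a-h/4)$ so that $u=d\,1_{(t_1,t_2)}$ satisfies $M^+u(t_1)\le C$. Then
$$M^+u\le\lambda u+\zeta\quad\text{a.e. on }\mathbb R,\qquad\|\zeta\|_{L^p(\mathbb R)}\le C .$$
Indeed, on $(t_1,t_2)$ we take $\zeta=CM^+(b^21_{(t_1,t_2)})$, by (12). For $t<t_1$ we take $\zeta=\min\{M^+u(t_1),\|u\|_{L^1}/(t_1-t)\}$. For $t>t_2$ we take $\zeta=0$.

Riesz's rising sun lemma states that $\int_{\{M^+u>y\}}u=y\,|\{M^+u>y\}|$ for $y>0$. Since $u\le M^+u$ a.e.,
$$\int_{\{u>y\}}u\le y\,|\{\lambda u+\zeta>y\}|.$$
Multiply by $y^{p-2}$ and integrate over $(0,N)$. With $u_N=\min(u,N)$, this gives
$$\Big(\frac p{p-1}\Big)^{1/p}\|u_N\|_{L^p}\le\lambda\|u_N\|_{L^p}+\|\zeta\|_{L^p}.$$
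Letting $N\to\infty$ shows $d\in L^p_{\rm uloc}(I)$.

Hence $\|\mu\|_V$, $\|\varphi\|_{W^{2,6}}$, $\|F'(\varphi)\|_6$ and $\|\varphi_t\|_*$ lie in $L^p_{\rm uloc}(I)$ for all $p<\infty$. By Lemma 4, the mean oscillation of $\varphi$ in $C^1(\overline\Omega)$ on an interval of length $s$ is at most $Cs^{1/8-1/p}$. Take $p>8$ and apply (F4). Boundedness follows because the local time averages of $\|\varphi\|_{C^1}$ are bounded. ∎

### Proof of Theorem 1(d)

By part (a) and (F1), for a.e. $t\ge t_*$,
$$\|\ell\|_\infty\le C,\qquad|\bar\mu|\le C(1+\|\nabla\mu\|). \tag{13}$$
So there is $M_0$ such that $\|\bar\mu-\ell\|_\infty\le M_0$ at a.e. time $t\ge1$ with $\|\nabla\mu(t)\|\le1$.

Choose $r\in(0,1)$ with $\pm F'(\pm r)\ge M_0+1$. At such times, test
$$-\Delta\varphi+F'(\varphi)=(\mu-\bar\mu)+(\bar\mu-\ell)$$
with $(\varphi-r)_+-(-\varphi-r)_+$. This gives
$$\int(|\varphi|-r)_+\le\|\mu-\bar\mu\|_1\le C\|\nabla\mu\| .$$

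For each large $t$, choose such a time $t'\in(t,t+1)$ with $\|\nabla\mu(t')\|^2\le\int_t^\infty\|\nabla\mu\|^2$. Since $\varphi_t\in L^2(0,\infty;V')$ and $\varphi$ is bounded in $V$, we have $\|\varphi(t)-\varphi(t')\|\to0$. Thus $(|\varphi(t)|-r)_+\to0$ in $L^1$ as $t\to\infty$.

By (b), these functions are uniformly Lipschitz in $x$ for large $t$. So the convergence is uniform, and $\limsup_{t\to\infty}\|\varphi(t)\|_\infty\le r<1$. ∎

## 5. Strong regularity and separation at finite times

Assume $m\in C^2$. We now keep the left side of (7), in the spirit of the regularity theory for evolution inequalities [Sa]. Our treatment of the drift is a finite-difference version of the cancellation in [AGG].

### Proof of Theorem 1(e)

Set
$$n=1+\|\mu\|_V+\|\varphi\|_{W^{2,6}}+\|F'(\varphi)\|_6+\|\ell_t\|_*,\qquad k=\|\nabla v\|+n^3 .$$
By (a) and Section 4, $k\in L^2_{\rm uloc}$. Since $\|v\|_3^2\le C\|\nabla v\|$ and $\nabla\varphi$ is bounded, $\|v\cdot\nabla\varphi\|_V\le Ck$. Define
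$$L(t)=\frac12\int m|\nabla\mu|^2-q\int\mu .$$
By (13), $L\ge c\|\nabla\mu\|^2-C$.

**Step 1: a difference inequality.** For $\tau\in(t,t+h)$ write $\delta u=u(\tau)-u(t)$, and let $\operatorname{avg}$ denote the average in $\tau$. Put
$$z^2=\|\varphi(t+h)-\varphi(t)\|_V^2+\operatorname{avg}\|\delta\varphi\|_V^2,\qquad Q^2=k(t)^2+\operatorname{avg}k^2 .$$
We claim that there are $c,h_0>0$ such that, for all $\varepsilon>0$, $h\le h_0$ and a.e. $t$,

$$
c\|\varphi(t+h)-\varphi(t)\|_V^2+\int_t^{t+h}\big(c\|\nabla\delta\mu\|^2+\delta L\big)\,d\tau\le\varepsilon z^2+C_\varepsilon h^2Q^2. \tag{14}
$$

In (7) write $\delta w=\delta\mu-\delta\ell$. Testing (1) at time $\tau$ with $\delta\mu$ gives
$$
\langle\varphi_t,\delta\mu\rangle=-\delta L-\frac12\int m(\varphi(\tau))|\nabla\delta\mu|^2+\frac12\int\delta m\,|\nabla\mu(t)|^2-\delta q\int\mu(t)-(v\cdot\nabla\varphi,\delta\mu).
$$
We estimate the remaining terms after integration in $\tau$.

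*Lower-order terms.* The term with $\delta q$ contributes at most $Ch^2Q$. Integration by parts in time gives
$$\Big|\int_t^{t+h}\langle\varphi_t,\delta\ell\rangle\,d\tau\Big|=\Big|\int_t^{t+h}\langle\ell_t,\varphi(t+h)-\varphi(\tau)\rangle\,d\tau\Big|\le ChQz .$$

*Drift.* We have $(v(\tau)\cdot\nabla u,F'(u))=0$ both for $u=\varphi(\tau)$ and for $u=\varphi(t)$. Hence
$$(v\cdot\nabla\varphi,\delta\mu)=(\nabla(v\cdot\nabla\varphi),\nabla\delta\varphi)-(v\cdot\nabla\delta\varphi,F'(\varphi(t)))+(v\cdot\nabla\varphi,\delta\ell).$$
Here $\|v(\tau)\|_3\|F'(\varphi(t))\|_6\le C(k(\tau)+k(t))$ and $\|\delta\ell\|_*\le hQ$. So the drift contributes at most $C(hQz+h^2Q^2)$.

*Mobility.* Let $P=\operatorname{avg}(m\nabla\mu)$. By (1), $P$ has zero normal trace, and
$$\operatorname{div}P=\frac{\varphi(t+h)-\varphi(t)}h+\operatorname{avg}(v\cdot\nabla\varphi-q),\qquad\operatorname{curl}P=\operatorname{avg}\big(\nabla m(\varphi)\times\nabla\mu\big).$$
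Fields with zero normal trace satisfy $\|P\|_{H^1}\le C(\|P\|+\|\operatorname{div}P\|+\|\operatorname{curl}P\|)$ whenever the right side is finite [ABDG, Theorem 2.9]. Thus
$$\|P\|\le CQ^{1/3},\qquad\|P\|_{H^1}\le C(Q^{1/3}+z/h).$$
From $P=(\operatorname{avg}m)\nabla\mu(t)+\operatorname{avg}(m\nabla\delta\mu)$ we get, pointwise in $x$,
$$|\nabla\mu(t)|^2\le C|P|^2+C\operatorname{avg}|\nabla\delta\mu|^2.$$
Therefore
$$\int_t^{t+h}\!\!\int|\delta m||\nabla\mu(t)|^2\le Chz\|P\|_{12/5}^2+C\sup_\tau\|\delta\varphi\|_\infty\int_t^{t+h}\|\nabla\delta\mu\|^2 .$$
The last term is absorbed for small $h_0$, by uniform continuity. Since $\|P\|_{12/5}^2\le C\|P\|^{3/2}\|P\|_{H^1}^{1/2}$, the first term is at most $C\big(hQz+(hQ)^{1/2}z^{3/2}\big)$.

Young's inequality and $|\bar\varphi(t+h)-\bar\varphi(t)|\le Ch$ now give (14).

**Step 2: the time derivative.** Integrate (14) over $t\in(t_1,t_2)$, where $t_2-t_1\le2$, and use
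$$\int_{t_1}^{t_2}\!\int_t^{t+h}\delta L\,d\tau\,dt=\int_0^h\Big(\int_{t_2}^{t_2+s}L-\int_{t_1}^{t_1+s}L\Big)ds. \tag{15}$$
By the weak $(1,1)$ inequality, every subinterval of a fixed length contains a point $t_1$ with
$$\sup_{s\le h_0}\frac1s\int_{t_1}^{t_1+s}|L|\le C. \tag{16}$$
For such $t_1$, the quantity (15) is at least $-Ch^2$.

The quantity
$$Y(h)=\sup_{s\le h}\int_{t_1}^{t_2}\|\varphi(t+s)-\varphi(t)\|_V^2\,dt$$
is finite, and (14) gives $cY(h)\le2\varepsilon Y(h)+C_\varepsilon h^2$. Taking $\varepsilon=c/4$ yields $Y(h)\le Ch^2$. Hence $\varphi_t\in L^2_{\rm uloc}(I;V)$.

**Step 3: the chemical potential.** We now have $z^2\le2h^2\operatorname{avg}\|\varphi_t\|_V^2$. Divide the integrated form of (14) by $h^2$, and let $h\to0$ at Lebesgue points $t_1<t_2$ of $L$:
$$L(t_2)-L(t_1)\le C\int_{t_1}^{t_2}\big(k^2+\|\varphi_t\|_V^2\big).$$
So $L$ agrees a.e. with a function of locally bounded variation. Averaging in $t_1$ shows that $L$ is bounded on $I$. By (13) and (F1), the $L^\infty$ bounds in (4) follow.

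Finally, $\mu$ solves the Neumann problem
$$\Delta\mu=\frac{\varphi_t+v\cdot\nabla\varphi-q-\nabla m(\varphi)\cdot\nabla\mu}{m(\varphi)} .$$
The right side is in $L^2_{\rm uloc}(L^2)$, so $\mu\in L^2_{\rm uloc}(H^2_N)$. Since $\nabla m(\varphi)\in L^\infty(W^{1,6})$, the right side is then in $L^2_{\rm uloc}(V)$. Thus $\mu\in L^2_{\rm uloc}(H^3)$. ∎

### Proof of Theorem 1(f)

By (b) and (d), $S\cup Z$ is compact. It suffices to show that $\mathcal H^{1/4}(Z\cap I)<\infty$ for compact $I$ disjoint from $S$. On a neighbourhood of $I$ define the finite measure
$$\lambda=|L'|+\big(k^2+\|\varphi_t\|_V^2+\|\mu\|_{H^3}^2\big)\,dt .$$
Let $t_0\in I$, and suppose $\lambda([t_0-h,t_0+h])\le\varepsilon_1h^{1/4}$ for all small $h$. We show that $t_0\notin Z$ if $\varepsilon_1$ is small, independently of $t_0$. The result then follows from (F3).

Put $I_h=(t_0-h,t_0)$. Integrating (14) with $\varepsilon=1$ over $t\in I_h$, and using the definition of $\lambda$, gives
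$$\operatorname{avg}_{t,\tau\in I_h}\|\nabla(\mu(\tau)-\mu(t))\|^2\le C\varepsilon_1h^{1/4},\qquad\operatorname{avg}_{I_h}\|\mu\|_{H^3}^2\le\varepsilon_1h^{-3/4}.$$
For mean-zero $u$, Agmon's inequality and interpolation give $\|u\|_\infty\le C\|\nabla u\|^{3/4}\|u\|_{H^3}^{1/4}$. The powers of $h$ cancel, so $\mu^\circ=\mu-\bar\mu$ satisfies
$$\operatorname{avg}_{t,\tau\in I_h}\|\mu^\circ(\tau)-\mu^\circ(t)\|_\infty\le C\sqrt{\varepsilon_1}.$$
Thus $\operatorname{avg}_{I_h}\|\mu^\circ\|_\infty$ changes by at most $C\sqrt{\varepsilon_1}$ when $h$ is halved. Since $\bar\mu$ and $\ell$ are bounded, for small dyadic $h$ we get
$$\operatorname{avg}_{I_h}\|w\|_\infty\le C(t_0)+C\sqrt{\varepsilon_1}\log(1/h).$$

By (F1) with $p=\infty$ and (5), some $t\in I_h$ satisfies
$$1-\|\varphi(t)\|_\infty\ge c(t_0)\,h^{C_1\sqrt{\varepsilon_1}},$$
with $C_1$ independent of $t_0$ and $\varepsilon_1$.

On the other hand, (4) gives $\varphi_t\in L^\infty(V')$. So Lemma 4 gives $\|\varphi(t)-\varphi(t_0)\|_\infty\le Ch^{3/8}$. If $C_1\sqrt{\varepsilon_1}<3/8$, taking $h$ small yields $\|\varphi(t_0)\|_\infty<1$. ∎

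## 6. Proof of Theorem 2

We follow the Leray–Scheffer argument [Sc], treating $\rho,\nu,J,R$ as given coefficients. We work near an interval $I$ disjoint from $S$.

**Step 1: kinetic energy.** By (F2) and Theorem 1(a), $\mathcal F$ is locally absolutely continuous for $t>0$, and
$$
\begin{aligned}
\mathcal F'&=\langle\varphi_t,\mu\rangle+\langle\sigma_t,\sigma-\chi\varphi\rangle\\
&=-\int m|\nabla\mu|^2-\|\nabla(\sigma-\chi\varphi)\|^2+q\int\mu-((\mu+\chi\sigma)\nabla\varphi,v).
\end{aligned}
$$
Up to a gradient, $(\mu+\chi\sigma)\nabla\varphi$ equals
$$\mathbf f=-\varphi\nabla\mu-\chi\varphi\nabla(\sigma-\chi\varphi)\in L^2(0,\infty;L^2).$$
Subtracting the identity for $\mathcal F$ from (3) gives, for a.e. $s$ and a.e. $t>s$,
$$\Big[\frac12\int\rho|v|^2\Big]_s^t+\int_s^t\!\!\int2\nu|Dv|^2\le\int_s^t(\mathbf f,v). \tag{17}$$
Call such an $s$ *admissible* if it is also a Lebesgue point of $v$ in $L^2$ and $v(s)\in H^1_{0,\rm div}$. Almost every $s$ is admissible.

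**Step 2: a local strong solution.** For admissible $s\in I$ we solve, for a solenoidal $U$ vanishing on $\partial\Omega$,
$$\rho U_t-\operatorname{div}(2\nu DU)+\nabla p=\Gamma:=\mathbf f-((\rho U+J)\cdot\nabla)U-\tfrac12RU,\qquad U(s)=v(s). \tag{18}$$
Use Galerkin's method with eigenfunctions of the Stokes operator $A$. Put $y=\int\nu|DU|^2$, which is comparable to $\|\nabla U\|^2$. Testing with $U_t$ gives
$$y'+c\|U_t\|^2\le C\|\Gamma\|^2+C\|\varphi_t\|_3\|AU\|\sqrt y .$$

Next we test with $AU$, as in [GMT]. Write $AU=-\Delta U+\nabla\pi$ with $\bar\pi=0$. Then
$$(-\nu\Delta U,AU)=(\nu AU,AU)+(\pi\nabla\nu,AU).$$
The map $U\mapsto\pi$ is compact from $D(A)$ to $L^2$, so $\|\pi\|\le\varepsilon\|AU\|+C_\varepsilon\|\nabla U\|$. Since $\nabla\nu(\varphi)$ is bounded, we get
$$\|AU\|^2\le C(\|U_t\|^2+\|\Gamma\|^2+y).$$
Also $\|\Gamma\|\le\|\mathbf f\|+Cy^{3/4}\|AU\|^{1/2}+C(1+\|\mu\|_{H^3})\sqrt y$. Combining these bounds,
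$$y'+c\big(\|U_t\|^2+\|AU\|^2\big)\le Cy^3+C\big(1+\|\varphi_t\|_V^2+\|\mu\|_{H^3}^2\big)y+C\|\mathbf f\|^2 .$$

The coefficient of $y$ is in $L^1_{\rm uloc}$, by (4). Gronwall's lemma and Aubin–Lions compactness give a solution on $[s,s+T_s]$, where $T_s=c(1+\|\nabla v(s)\|)^{-4}$. It satisfies
$$\sup\|\nabla U\|^2+\int_s^{s+T_s}\big(\|U_t\|^2+\|AU\|^2\big)\le C\Big(\|\nabla v(s)\|^2+\int_s^{s+T_s}\|\mathbf f\|^2\Big). \tag{19}$$

**Step 3: $v=U$.** Put $\mathbf M=\rho v+J$. Since $v\otimes\mathbf M\in L^{4/3}(L^2)$ locally in time, $U$ is an allowed test field in (2), by density. Also test the mass balance with $|U|^2/2$. These give
$$\frac d{dt}\int\rho v\cdot U=\int v\cdot\big(\rho U_t+(\mathbf M\cdot\nabla)U+\tfrac12RU\big)-\int2\nu Dv:DU+(\mathbf f,U),$$
$$\frac d{dt}\,\frac12\int\rho|U|^2=\int U\cdot\big(\rho U_t+(\mathbf M\cdot\nabla)U+\tfrac12RU\big).$$
Combine them with (17) and (18). For $u=v-U$ and a.e. $t$,
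$$\frac12\int\rho|u|^2(t)+\int_s^t\!\!\int2\nu|Du|^2\le-\int_s^t\!\!\int\rho\,u\cdot(u\cdot\nabla)U\le C\int_s^t\|\nabla U\|_3\|\nabla u\|\|u\| .$$
Korn's inequality and Gronwall's lemma give $v=U$ on $[s,s+T_s]$.

**Step 4: the singular times.** Let $\Sigma$ be the union of $S$ and the times having no neighbourhood on which $v\in L^\infty(H^1)$. This set is closed.

If $t\in\Sigma\setminus S$, then $T_s\le t-s$ for a.e. $s<t$ near $t$. That is, $(1+\|\nabla v(s)\|)^2\ge c(t-s)^{-1/2}$. By (F3), $\mathcal H^{1/2}(\Sigma)=0$.

Now let $I$ be a half-line disjoint from $S$, and let $T_1$ be the value of $T_s$ for $\|\nabla v(s)\|=1$. Divide $I$ into intervals of length $T_1/3$. In each, choose an admissible $s_i$ at which $\|\nabla v\|^2$ is at most its average there.

Then $\sum_i\|\nabla v(s_i)\|^2<\infty$, so $T_{s_i}\ge T_1$ for large $i$. The corresponding intervals $(s_i,s_i+T_{s_i})$ cover a half-line with bounded overlap. Hence $\Sigma$ is compact, and summing (19) gives the bounds for $v$ in (6) on a half-line. A compact interval disjoint from $\Sigma$ is covered by finitely many intervals $(s,s+T_s)$, so the bounds hold there too.

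**Step 5: the remaining bounds.** On intervals disjoint from $\Sigma$, Agmon's inequality gives $v\in L^4(L^\infty)$. Theorem 1(a) gives $\nabla\sigma\in L^4_{\rm uloc}(L^2)$. Thus
$$\sigma_t-\Delta\sigma=-v\cdot\nabla\sigma-\chi\Delta\varphi\in L^2_{\rm uloc}(L^2),$$
and the standard estimate for the heat equation completes (6).

For large times, Theorem 1(d) gives $F'(\varphi)\in L^\infty(V)$. So $-\Delta\varphi=\mu-\ell-F'(\varphi)\in L^\infty(V)$, and $\varphi\in L^\infty(H^3)$. ∎

## 7. Proof of Corollary 3

A weak solution exists by [BB]; see also the statement in [GP, §2]. Let $\varphi$ be any weak solution with $\varphi(0)=\varphi_0$.

**Regularity up to $t=0$.** Extend $\varphi$ by $\varphi_0$ for $t<0$. Then $w=w_0:=-\Delta\varphi_0+F'(\varphi_0)$ for $t\le0$. Equation (8) holds on $\mathbb R$, with $f=-\operatorname{div}(m(\varphi_0)\nabla w_0)$ for $t<0$. The forcing $f$ is bounded in $V'$, so we may take $b=1$.

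Lemma 5, Proposition 6 and the proof of Theorem 1(b) use only (8), (F1), (F2) and the bounds on $b$ and $\int d$. They therefore apply across $t=0$.

Moreover, (9) holds at $t=0$, since $w_0\in V$. It gives $\int_0^sd\le Cs$. So (16) holds with $t_1=0$, and the proof of Theorem 1(e) gives (4) on $[0,\infty)$.

**Uniqueness.** We use the weighted dual norm of [BB]. Let $\varphi_1,\varphi_2$ be two weak solutions with datum $\varphi_0$. Both satisfy (4). Put $z=\varphi_1-\varphi_2$ and $m_i=m(\varphi_i)$.

Let $u$ be the mean-zero Neumann solution of $-\operatorname{div}(m_1\nabla u)=z$, and put $y=(z,u)=\int m_1|\nabla u|^2$. Since $m_1$ is uniformly Lipschitz in $x$,
$$\|u\|_{H^2}\le C\|z\|\le C\|\nabla z\|,\qquad\|z\|^2\le C\|\nabla z\|\sqrt y .$$
Differences between two times $t,\tau$ satisfy
$$\delta y=(\delta z,u(t)+u(\tau))-\int\delta m_1\,\nabla u(t)\cdot\nabla u(\tau).$$
Hence $y$ is absolutely continuous, and
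$$y'=-2(\mu_1-\mu_2,z)-2\big((m_1-m_2)\nabla\mu_2,\nabla u\big)-\int\partial_tm_1|\nabla u|^2 .$$
By monotonicity of $F'$, $(\mu_1-\mu_2,z)\ge\|\nabla z\|^2-\theta_0\|z\|^2$. Therefore
$$y'+2\|\nabla z\|^2\le C\big(1+\|\nabla\mu_2\|_3+\|\partial_t\varphi_1\|_3\big)\|\nabla z\|\sqrt y .$$
The bracket is in $L^2_{\rm loc}([0,\infty))$, by (4). Young's inequality and Gronwall's lemma give $y=0$. ∎
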